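\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{propintro}[thmintro]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Axis}{\operatorname{Axis}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\SMin}{\operatorname{Min}^{\infty}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{A short proof of the tree combination theorem for Wise's power alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
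Hagen, Martin and Sartori proved that a group acting on a real tree with the stabilisation property inherits Wise's power alternative from the stabilisers of points and ends. We give a short, self-contained proof of this theorem. The original proof uses three different constructions of free subgroups, depending on the types of the two isometries involved. We replace them by one ping-pong argument, which uses only convexity.

We also show that the uniform part of their combination theorem for relatively hyperbolic groups needs an additional hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A group satisfies the \emph{power alternative} if any two of its elements, once raised to a suitable common power, commute or generate a free group of rank two. The notion comes from a question of Wise about non-positively curved groups \cite[Question~2.7]{Bes}. The alternative is classical for hyperbolic groups. It holds for right-angled Artin groups by Baudisch \cite{Bau}, for two-dimensional Artin groups of hyperbolic type by Martin \cite[Theorem~B]{Mar}, and for a class of hierarchically hyperbolic groups by Oh--Park \cite[Corollary~4.4]{OP}. It fails for some $\operatorname{CAT}(0)$ groups of Leary--Minasyan \cite[Example~9.4]{LM}.

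The last examples are HNN extensions of $\Z^2$, so a group acting on a tree need not inherit the alternative from its vertex stabilisers. Hagen, Martin and Sartori \cite{HMS} found conditions under which it does, and applied them to Artin groups. The purpose of this article is to simplify the proof of their main criterion. Statements of \cite{HMS} are quoted from the arXiv version.

\subsection{Actions on trees}
The criterion involves the \emph{stabilisation property}, a chain condition on pointwise stabilisers of long geodesics (see Definition~\ref{def:stab}). We prove it in its full generality.

\begin{thmintro}[{power alternative for actions on trees, \cite[Section~1.2 and Theorem~3.1]{HMS}}]\label{thm:main}
Let a group $G$ act isometrically on a real tree $T$, and assume that:
\begin{enumerate}
\item $\Stab_G(x)$ satisfies the power alternative whenever $x\in T\cup\partial T$;
\item the stabilisation property holds for the action.
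\end{enumerate}
Then $G$ satisfies the power alternative. If $T$ is simplicial and $G$ acts by graph automorphisms, then it is enough to assume \textup{(1)} for vertices and points of $\partial T$.
\end{thmintro}

To our knowledge, the proof in \cite{HMS} is the only one available. It separates pairs of isometries into five configurations, and the work lies in the three that lead to free subgroups. For two elliptic isometries, one concatenates translates of a segment and controls their overlaps \cite[Lemmas~3.7 and~3.8]{HMS}. For a mixed pair, one studies projections between translates of an axis and then uses north--south dynamics on $\partial T$ \cite[Lemma~3.9]{HMS}. For two loxodromic isometries, one quotes the freeness criterion of Culler--Morgan \cite[Lemma~2.6]{CM} (see also \cite{Con} for refinements of that criterion).

We obtain all of these free subgroups at once. Given an isometry $g$, let $\tau(g)$ be its translation length. Let $\SMin(g)$ be its axis if $g$ is loxodromic, and its set of periodic points if $g$ is elliptic. Throughout, \emph{a point counts as a segment of length zero}.

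\begin{propintro}[freeness criterion]\label{prop:free}
Let $g,h$ be isometries of a real tree and let $m\ge1$ be an integer. If $\SMin(g)\cap\SMin(h)$ contains no segment of length $m\tau(h)$, then $\langle g^n,h^m\rangle\cong F_2$ for all sufficiently large~$n$.
\end{propintro}

The idea is to cut the tree along $\SMin(g)$. Whatever the type of $g$, the resulting pieces are permuted freely by $\langle g\rangle$, and at most two of them meet $\SMin(h)$. The union of those that do is one ping-pong set. Its complement, which is convex, is the other. No topology on $\partial T$ and no earlier freeness criterion is needed. Beyond the elementary geometry of trees, the only result we quote in proving Theorem~\ref{thm:main} is that every isometry is elliptic or loxodromic.

Our contribution is Proposition~\ref{prop:free} and its proof. Lemmas~\ref{lem:klein} and~\ref{lem:segment} are classical, and we include their proofs for completeness. Sets of periodic points are used in \cite{Mar,HMS} under the name of \emph{stable fixed-point sets}. The reduction to Theorem~\ref{thm:dichotomy}, and the way the stabilisation property enters its proof, follow \cite[Lemma~3.12 and Proposition~3.13]{HMS}.

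\subsection{Relative hyperbolicity}
A second combination theorem \cite[Theorem~6.9]{HMS}, independent of Theorem~\ref{thm:main}, concerns relatively hyperbolic groups. Its non-uniform part follows in a few lines from the classical theory of convergence groups (Proposition~\ref{prop:relhyp}). We do not reprove its uniform part, since Example~\ref{ex:uniform} shows that it does not hold as stated.

\subsection{Organisation of this paper}
Section~\ref{sec:prelim} recalls the power alternative and the ping-pong lemma. Section~\ref{sec:trees} proves Theorem~\ref{thm:main} and Proposition~\ref{prop:free}. Section~\ref{sec:examples}, which is not used in those proofs, shows that the power of $g$ in Proposition~\ref{prop:free} is necessary and discusses relatively hyperbolic groups.

\section{Preliminaries on the power alternative}\label{sec:prelim}

\begin{defi}[power alternative]
A group $G$ satisfies the \emph{power alternative} if each pair $g,h\in G$ admits an integer $n\geq 1$ with $[g^n,h^n]=1$ or $\langle g^n,h^n\rangle\cong F_2$. The alternative is \emph{uniform} if one integer $n$ works for all pairs.
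\end{defi}

We use Klein's criterion in the following form (compare \cite[II.B]{dlH}).

\begin{lem}[ping-pong]\label{lem:klein}
Let a group act on a set $D\sqcup E$ with $D\neq\varnothing$. If two elements $a,b$ satisfy $a^kD\subset E$ and $b^kE\subset D$ for all $k\neq0$, then $\langle a,b\rangle\cong F_2$.
\end{lem}

\begin{proof}
After conjugation by a large power of $a$, a non-trivial reduced word in $a,b$ begins and ends with a non-zero power of $a$. It then sends $D$ into $E$, so it does not represent the identity.
\end{proof}

\section{Groups acting on trees and free subgroups}\label{sec:trees}

The goal of this section is the following dichotomy.

\begin{thm}\label{thm:dichotomy}
Let $G$ act isometrically on a real tree $T$ with the stabilisation property, and let $g,h\in G$. For some $n\ge1$, either $\langle g^n,h^n\rangle\cong F_2$, or $g^n$ and $h^n$ fix a common point of $T\cup\partial T$.
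\end{thm}

We first deduce the combination theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g,h\in G$. By Theorem~\ref{thm:dichotomy}, we may assume that $g^n,h^n\in\Stab_G(x)$ for some $n\geq1$ and $x\in T\cup\partial T$. In the simplicial case, if $x$ is interior to an edge, we double $n$ and replace $x$ by a vertex of that edge. Now apply the power alternative in $\Stab_G(x)$ to $g^n$ and $h^n$.
\end{proof}

\subsection{Actions on trees and stable minsets}
Let $T$ be a real tree, and write $[x,y]$ for the segment joining $x$ to $y$. For $x,y,z\in T$, the segments $[x,y]$, $[y,z]$, $[x,z]$ form a tripod: each lies in the union of the other two, and they have exactly one common point, the \emph{median}. A subset of $T$ is \emph{convex} if it contains $[x,y]$ whenever it contains $x$ and $y$. The boundary $\partial T$ is the set of ends of geodesic rays, where two rays have the same end if they share a subray.

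An isometry $g$ of $T$ is of one of two types \cite[1.3]{CM}. It is \emph{elliptic} if it fixes a point, and then $\tau(g)=0$. Otherwise it is \emph{loxodromic}: it preserves a unique line $\Axis(g)$, which it translates by $\tau(g)>0$.

\begin{defi}[stable minset]
The \emph{stable minset} of $g$ is
\[
\SMin(g)=
\begin{cases}
\{x\in T: g^kx=x\text{ for some }k\geq1\}&\text{if $g$ is elliptic,}\\
\Axis(g)&\text{if $g$ is loxodromic.}
\end{cases}
\]
\end{defi}

This set is non-empty and $\langle g\rangle$-invariant. It is also convex: in the elliptic case, if $g^ix=x$ and $g^jy=y$, then $g^{ij}$ fixes $[x,y]$ pointwise.

\begin{lem}\label{lem:segment}
For all $x\in T$ and $k\neq0$, the set $[x,g^kx]\cap\SMin(g)$ contains a segment of length $|k|\tau(g)$. In particular, it is non-empty.
\end{lem}

\begin{proof}
If $g$ fixes a point $o$, let $p\in[x,g^kx]$ be the median of $o,x,g^kx$. Both $p$ and $g^kp$ lie on $[o,g^kx]$, at the same distance from $o$, so $g^kp=p$. If $g$ is loxodromic, let $p$ be the point of its axis closest to $x$. The segments $[x,p]$ and $[g^kp,g^kx]$ meet the axis only at the distinct points $p$ and $g^kp$, so $[x,g^kx]$ contains $[p,g^kp]$.
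\end{proof}

\begin{defi}[{stabilisation property, \cite[Definition~3.4]{HMS}}]\label{def:stab}
An isometric action on $T$ has the \emph{stabilisation property} if, along every increasing or decreasing sequence of geodesics whose lengths (possibly infinite) tend to infinity, the pointwise stabilisers are eventually constant.
\end{defi}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}
We begin with the freeness criterion.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Write $A=\SMin(g)$ and $B=\SMin(h)$. Declare $x,y\in T\setminus A$ equivalent if $[x,y]$ misses $A$. This is an equivalence relation because triangles are tripods, and we call its classes \emph{branches}. Set
\[
D=\text{the union of the branches that meet }B,\qquad E=T\setminus D.
\]
By hypothesis, $A\cap B$ is empty if $h$ is elliptic, and is a bounded, possibly empty, interval of the line $B$ otherwise. So $B\setminus A$ is the union of one or two non-empty convex sets, and $D$ consists of one or two branches.

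\smallskip
\emph{Powers of $g$ send $D$ into $E$.} The group $\langle g\rangle$ permutes the branches. For $k\neq0$, every segment $[x,g^kx]$ meets $A$ by Lemma~\ref{lem:segment}, so $g^k$ preserves no branch. Hence, given branches $U$ and $V$, at most one integer $k$ satisfies $g^kU=V$. It follows that $g^kD$ meets $D$ for only finitely many $k$. For every large $n$, we therefore have $g^{nk}D\subset E$ for all $k\neq0$.

\smallskip
\emph{Powers of $h$ send $E$ into $D$.} The set $E$ is convex. Indeed, if $x,y\in E$ and $z\in[x,y]\cap D$, then neither $x$ nor $y$ is in the branch of $z$. So $[x,z]$ and $[z,y]$ both meet the convex set $A$, which gives the contradiction $z\in A$.

Now suppose that $x$ and $h^{mk}x$ both lie in $E$, with $k\neq0$. Then $[x,h^{mk}x]\subset E$, so $E\cap B$ contains a segment of length $m\tau(h)$ by Lemma~\ref{lem:segment}. But $E\cap B=A\cap B$ by the definition of $D$, and this contradicts the hypothesis. Thus $h^{mk}E\subset D$ for all $k\neq0$.

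\smallskip
Lemma~\ref{lem:klein} now applies to $a=g^n$ and $b=h^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Order the two elements so that $\tau(g)\le\tau(h)$. By Proposition~\ref{prop:free}, applied with $n$ a large multiple of $m$, we may assume that $I=\SMin(g)\cap\SMin(h)$ contains a segment of length $m\tau(h)$ for every $m\geq1$.

If $\tau(h)=0$, then both elements are elliptic and $I$ contains a point, which is periodic for both.

If $\tau(h)>0$, then $I$ is an unbounded interval of $\Axis(h)$, so it contains a geodesic ray $\rho\colon[0,\infty)\to T$. The end of $\rho$ is fixed by $h$, and also by $g$ if $g$ is loxodromic. If $g$ is elliptic, apply the stabilisation property to the segments $\rho([0,i])$, $i\geq1$. It provides $N$ such that any element of $G$ fixing $\rho([0,N])$ pointwise fixes all of $\rho$. Some positive power $g^n$ fixes the periodic points $\rho(0)$ and $\rho(N)$, hence the segment between them, hence $\rho$ and its end.
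\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Examples and an additional application}\label{sec:examples}

\subsection{The power of the elliptic element}
In the proof of Proposition~\ref{prop:free}, we pass to a power of $g$ because one of the two branches of $D$ may be sent to the other. This can really obstruct freeness.

\begin{example}\label{ex:power}
Let $T$ be the tree whose vertices are the cosets $p+t^j\Z[t]$ in $\Z[t,t^{-1}]$, for $j\in\Z$, with $p+t^j\Z[t]$ adjacent to $p+t^{j+1}\Z[t]$. Every vertex has countably infinite valence. The affine maps
\[
h(p)=t^{-1}p,\qquad f(p)=t(p-1)+1
\]
generate a metabelian group of automorphisms of $T$. Each translates by $1$ along a line through $o=\Z[t]$. Enumerate the neighbours of $o$ as $(v_i)_{i\in\Z}$, so that $v_0=h^{-1}o$, $v_1=ho=f^{-1}o$ and $v_2=fo$.

Let $S$ and $S'$ be the subtrees of points that project to $o$ on $\Axis(h)$ and on $\Axis(f)$, respectively. Choose an isomorphism $g\colon S\to S'$ with $go=o$ and $gv_i=v_{i+1}$ for $i\neq0,1$. Extend it to an automorphism of $T$ by setting $g(h^jx)=f^jg(x)$ for $x\in S$ and $j\in\Z$. Then $gv_i=v_{i+1}$ for all $i$, so $\SMin(g)=\{o\}$. However, $h^m$ and $gh^mg^{-1}=f^m$ generate a metabelian group, so $\langle g,h^m\rangle\not\cong F_2$ for every $m$.
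\end{example}

In particular, the conclusion $\langle g,h^m\rangle\cong\langle g\rangle*\langle h^m\rangle$ of \cite[Lemma~3.9]{HMS} requires replacing $g$ by a power. This change is harmless for Theorem~\ref{thm:main}.

\subsection{Relatively hyperbolic groups}
Let $G$ be finitely generated and hyperbolic relative to a finite collection $\mathcal P$ of subgroups.

\begin{prop}[{\cite[Theorem~6.9]{HMS}, non-uniform part}]\label{prop:relhyp}
If every member of $\mathcal P$ satisfies the power alternative, then so does $G$.
\end{prop}

We may assume that $G\notin\mathcal P$ and that $G$ is not virtually cyclic. Then $G$ acts as a geometrically finite convergence group on its Bowditch boundary $M$, a compact metrisable space \cite{Bow}. We use two standard facts about an element $g\in G$ of infinite order \cite{Tuk94,Tuk98,Bow}:
\begin{enumerate}
\item its fixed set $\Fix_M(g)$ has one or two points, and $\langle g\rangle$ acts properly discontinuously on $M\setminus\Fix_M(g)$;
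\item the stabiliser of each point of $\Fix_M(g)$ is virtually cyclic or conjugate to a member of $\mathcal P$.
\end{enumerate}
The argument is the usual construction of Schottky subgroups, and we claim no novelty for it.

\begin{proof}[Proof of Proposition~\ref{prop:relhyp}]
It suffices to consider $g,h$ of infinite order. If they share a fixed point in $M$, we conclude by (2). Otherwise, choose an open neighbourhood $E$ of $\Fix_M(g)$ whose closure misses $\Fix_M(h)$, and let $D=M\setminus E$. Apply (1) to $g$ and the compact set $D$, and to $h$ and the compact set $\overline E$. It shows that $g^n$ and $h^n$ satisfy the hypotheses of Lemma~\ref{lem:klein} for large $n$.
\end{proof}

The uniform part of \cite[Theorem~6.9]{HMS} states that $G$ inherits the uniform power alternative from the members of $\mathcal P$, provided that these have bounded torsion. Parabolic elements with roots of all orders give a counterexample.

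\begin{example}\label{ex:uniform}
Let $F=F_2$, let $N$ be a sufficiently large odd integer, and let $R\leq F$ be generated by all $N$th powers. By a theorem of Ashmanov--Ol'shanskii, $R/[F,R]$ is free abelian of infinite rank (see \cite{AO} and \cite[\S31]{Ols}). It therefore surjects onto $\Q$. Let $K/[F,R]$ be the kernel of such a surjection. It is central in $F/[F,R]$, so $K$ is normal in $F$.

The group $P=F/K$ is finitely generated, and all its $N$th powers lie in the central subgroup $R/K\cong\Q$. Hence $P$ satisfies the uniform power alternative with exponent $N$, and its torsion elements have order dividing $N$. Choose a non-trivial $c\in R/K$, let $(P',c')$ be a copy of $(P,c)$, and set
\[
G=(P*P')\big/\langle\!\langle (cc')^{100}\rangle\!\rangle.
\]
The symmetrised relators have free product length at least $200$ and pieces have length at most $2$, so the condition $C'(1/6)$ holds. By Greendlinger's lemma \cite[Chapter~V, \S9]{LS}, no non-trivial element of $P*P'$ of length at most $4$ becomes trivial in $G$. In particular, $P$ and $P'$ embed. Moreover, a quotient of a free product by finitely many relators satisfying $C'(1/6)$ is hyperbolic relative to the factors \cite[Section~1.1, Example~(II)]{Osi}. So $G$ is hyperbolic relative to $\{P,P'\}$.

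In $G$ we have $[c,c']\neq1$, while $cc'$ is a non-trivial torsion element. Thus $\langle c,c'\rangle$ is neither abelian nor free. For every $n\geq1$, there are $g\in P$ and $h\in P'$ with $g^n=c$ and $h^n=c'$. Hence no $n$ is a uniform exponent for $G$.
\end{example}

The step of the proof in \cite{HMS} that fails here is the choice of a single exponent $p$ such that, for every peripheral element $g$ of infinite order, all non-trivial powers of $g^p$ avoid a given ball. The example does not contradict the applications in \cite{HMS} to $3$-manifold groups and free-by-cyclic groups.

\end{document}
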